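\documentclass[fleqn]{elsart}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\begin{document}

\begin{frontmatter}
\title{Hardy-type experiments with maximally entangled pairs:
The exact probability of contradiction with and without postselection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the supremum of the probability of a two-setting Hardy-type
contradiction for any bipartite pure state and any local postselection,
when auxiliary maximally entangled pairs are available. Without
postselection it equals $1-(\tr\rho^2)^2/\tr\rho^3$, where $\rho$ is the
reduced state. For a maximally entangled state it never exceeds the
discarded fraction of the ensemble. Nevertheless Cereceda's postselected
experiment, which was argued to violate no Bell inequality, violates the
CHSH inequality on the whole ensemble. We also find all numbers of
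settings and outcomes for which a maximally entangled state gives a
Hardy-type proof without any selection.

\begin{flushleft}
Hardy's nonlocality theorem; Postselection; Bell's inequality;
Port-based teleportation
\end{flushleft}
\end{abstract}
\end{frontmatter}

\section{Introduction}

Hardy's proof of nonlocality \cite{Hardy} exhibits an event which quantum
mechanics allows, although three vanishing probabilities forbid it in any
local realistic theory. The probability of this event drops to zero as
the state of the two qubits becomes maximally entangled. Wu et al.\
\cite{Wu} tried to recover the proof for that state by selecting a
subensemble, and Cabello \cite{Cabello} pointed out that their selection
in effect prepares a nonmaximally entangled state. Cereceda
\cite{Cereceda} placed an absorber in a two-particle interferometer and
obtained a formal contradiction with probability up to $1/2$. He showed
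that in his arrangement this probability does not exceed the probability
of absorption, and he argued from this that the whole ensemble violates
no Bell inequality.

Later work has considered larger systems. With two settings and two
outcomes, the largest Hardy probability is $(5\sqrt5-11)/2\approx0.09$ in
any dimension \cite{Rabelo}, and it is zero for every finite-dimensional
maximally entangled state \cite{SG,Boundary}. With more outcomes, J.-L.\
Chen et al.\ \cite{Chen} reached about $0.4$; see also Ref.\ \cite{CMTL}.
Mansfield \cite{Mansfield} explained their figure as the total probability
of many events, each of which gives a Hardy contradiction, and Mansfield
and Fritz \cite{MF} proved that such events account for every two-setting
proof based on vanishing probabilities. Many Hardy tests run in parallel
bring this total close to one, so the natural question is how large it
can be for a {\em given\/} state. With more settings, Hardy-type proofs
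exist for maximally entangled states of dimension three or more
\cite{Ramanathan}, though not for projective measurements on two qubits
\cite{Mansfield}, and even some nonmaximally entangled states give a
contradiction in every run \cite{Renner}.

In this Letter we allow two settings per particle, arbitrary measurements
with any finite number of outcomes, and any finite number of auxiliary
maximally entangled pairs. On their own these pairs produce no Hardy
event. We will show the following.
(a) For every pure state and every local postselection, the supremum of
the Hardy probability is given by the closed formula (\ref{main}) below.
Without postselection it reads
\begin{equation}
p^{*}=1-\frac{(\tr\rho^2)^2}{\tr\rho^3},  \label{pure}
\end{equation}
where $\rho$ is the reduced state of either particle.
(b) For a maximally entangled state of any dimension, the postselected
Hardy probability is at most the discarded fraction. Thus the inequality
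which Cereceda checked for one interferometer holds for all two-setting
experiments.
(c) His further conclusion is incorrect, since his own experiment
violates the CHSH inequality when no event is discarded.
(d) A maximally entangled state gives a Hardy-type proof without
selection if and only if its local dimension is at least three, each
particle has at least three settings, and at least two settings in all
have more than two outcomes.

Statement (a) is the main result. Section 2 proves the upper bound, and
Section 3 constructs measurements which approach it. The construction
uses two known tools, Vaidman's instantaneous nonlocal measurement
\cite{Vaidman} and the port-based teleportation of Ishizaka and Hiroshima
\cite{IH}, and we rederive the forms of both that we need. Statements (b)
and (c) are proved in Section 4. Section 5 applies Eq.\ (\ref{pure}) to
partially entangled and preselected states, and Section 6 proves (d). We
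conclude in Section 7.

\section{Upper bound on the Hardy probability, and failure of the proof
for maximally entangled states}

All Hilbert spaces are finite-dimensional. We identify the state
$\sum_{kl}X_{kl}|k\rangle_1|l\rangle_2$ of $V_1\otimes V_2$ with the
matrix $X:V_2\to V_1$. For matrices we write
$\langle Z,Z'\rangle=\tr Z^\dagger Z'$ and
$\|Z\|^2=\langle Z,Z\rangle$, so that $\|X\|=1$. A measurement is a finite
family of positive operators (effects), and the effects of particle 2 are
always written transposed. The joint probability of effects $A_a$ and
$B_b$ is then
\begin{equation}
P(a,b)=\tr(A_aXB_bX^\dagger)=\|A_a^{1/2}XB_b^{1/2}\|^2 ,  \label{born}
\end{equation}
and it vanishes exactly when $A_aXB_b=0$.

Particle 1 is measured with $\{A_a\}$ or $\{A'_{a'}\}$, and particle 2
with $\{B_b\}$ or $\{B'_{b'}\}$. At the unprimed settings the particles
may be absorbed, and such runs are discarded. The labels $a,b$ refer to
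retained outcomes only, so that
\begin{equation}
\sum_aA_a=C_1\le1,\qquad \sum_bB_b=C_2\le1 .  \label{abs}
\end{equation}
The retained fraction is $c=\tr(C_1XC_2X^\dagger)$, which we take to be
positive. There is no postselection when $C_1=C_2=1$. The primed
measurements are complete, any absorption there being counted as an
ordinary outcome.

We call $(a',b')$ a {\em Hardy event\/} if there is no retained pair
$(a,b)$ with
\begin{equation}
P(a',b)>0,\qquad P(a,b)>0,\qquad P(a,b')>0 ,  \label{path}
\end{equation}
and we denote by $p$ the total probability of the Hardy events at the
primed settings. The events used in Refs.\ \cite{Hardy,Cereceda,Chen} are
of this kind. A local model is a mixture of assignments of outcomes to
all four settings \cite{Fine}. An assignment of positive weight which
contains a Hardy event must contain an absorption at an unprimed setting.
Local realism therefore requires
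\begin{equation}
p\le1-c ,  \label{CH}
\end{equation}
which is the general form of inequality (22) of Ref.\ \cite{Cereceda}.
In particular, without postselection any $p>0$ contradicts local realism.

Adding a maximally entangled pair of local dimension $n$ replaces $X$ by
$X\otimes1/\sqrt n$ and $C_i$ by $C_i\otimes1$. Let $p^{*}$ be the
supremum of $p$ over all $n$ and all measurements, for fixed $X$, $C_1$
and $C_2$. Statement (a) is the formula
\begin{equation}
p^{*}=1-\frac{|\langle X,T\rangle|^2}{\|T\|^2},\qquad
T=XC_2X^\dagger C_1X .  \label{main}
\end{equation}
Here $T\neq0$. Indeed, put $G=X^\dagger C_1X\ge0$. If $T=0$, then
$GC_2G=X^\dagger C_1T=0$, so that $C_2G=0$ and $c=0$. For $C_1=C_2=1$ we
have $T=\rho X$ with $\rho=XX^\dagger$, and Eq.\ (\ref{main}) becomes
Eq.\ (\ref{pure}).

To obtain the upper bound, let $(a',b')$ be a Hardy event. For each
retained pair $(a,b)$, one of the three factors in
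\[
\bigl(A'_{a'}XB_b^{1/2}\bigr)\bigl(B_b^{1/2}X^\dagger A_a^{1/2}\bigr)
\bigl(A_a^{1/2}XB'_{b'}\bigr)
\]
is zero. Summing over $a$ and $b$ gives
\begin{equation}
A'_{a'}\,T\,B'_{b'}=0 .  \label{zero}
\end{equation}
In other words, a Hardy event of the state $X$ never occurs in the state
$T/\|T\|$. Since the primed measurements are complete,
\[
\langle X,T\rangle=\sum_{a',b'}\bigl\langle
{A'_{a'}}^{1/2}X{B'_{b'}}^{1/2},\,
{A'_{a'}}^{1/2}T{B'_{b'}}^{1/2}\bigr\rangle .
\]
By Eq.\ (\ref{zero}) the Hardy events contribute nothing to this sum, and
the Cauchy--Schwarz inequality applied to the other terms yields
\begin{equation}
|\langle X,T\rangle|^2\le(1-p)\,\|T\|^2 .  \label{upper}
\end{equation}
The quotient in Eq.\ (\ref{main}) is unchanged when auxiliary pairs are
added. Hence $p^{*}$ is at most the right-hand side of
Eq.\ (\ref{main}).

Without postselection the same bound holds if only one particle, say
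particle 1, is limited to two settings. For any number of settings, a
Hardy event is a pair of outcomes which cannot be extended to an
assignment for all settings in which all the other pairs of outcomes from
opposite sides have nonzero probability. Suppose that
$A'_{a'}XX^\dagger XB'_{b'}\ne0$. Then
$A'_{a'}XX^\dagger A_aXB'_{b'}\ne0$ for some $a$, so that $P(a,b')>0$ and
$A'_{a'}XX^\dagger A_a\neq0$. Every further setting of particle 2 now has
an outcome $b$ with $A'_{a'}XB_bX^\dagger A_a\ne0$. These outcomes extend
$(a',b')$ as required, and so Eqs.\ (\ref{zero}) and (\ref{upper})
remain true. For a maximally entangled state $T$ is proportional to $X$,
and therefore $p=0$ whenever one of the particles has only two settings.

\section{Hardy-type proofs approaching the bound with auxiliary maximally
entangled pairs}

Let
\begin{equation}
N_0=X-\frac{\langle T,X\rangle}{\|T\|^2}\,T .  \label{N0}
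\end{equation}
Then $\langle T,N_0\rangle=0$, and
$\langle N_0,X\rangle=\|N_0\|^2$ is the right-hand side of
Eq.\ (\ref{main}). We may assume $N_0\ne0$. We shall build an experiment
whose Hardy events would be almost certain in a state close to
$N_0/\|N_0\|$. The difficulty is that the vanishing probabilities must
vanish {\em exactly}, whereas both of our tools sometimes fail. The
failures of the first tool will be removed by a small change of $N_0$,
and those of the second will be confined to the primed settings.

{\em Step 1: telling two states apart without communication.} Let
$Y,M:W_1\to W_2$ satisfy $\langle Y,M\rangle=0$, and let $\epsilon>0$. We
claim that there are a space $\K$ of some dimension $n$, and
{\em projective\/} measurements $\{\Pi_a\}$ on $W_1\otimes\K$ and
$\{\Pi'_b\}$ on $W_2\otimes\K$, such that
\begin{equation}
\Delta=\sum_{(a,b):\ \Pi'_b(Y\otimes1)\Pi_a\ne0}
\Pi'_b(M\otimes1)\Pi_a
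\quad\mbox{obeys}\quad \|\Delta\|^2\le\epsilon\,n\,\|M\|^2 .
\label{Delta}
\end{equation}
This is trivial if $Y$ or $M$ is zero. Otherwise we regard them as two
orthogonal states of a system of dimension $D$ shared by observers I and
II, and follow Vaidman \cite{Vaidman}. Let $U$ be a unitary taking the
two normalised states to two distinct vectors of the standard basis. To
`send' a system will mean to perform the Bell measurement of
teleportation without announcing its result. The system then arrives
multiplied by a uniformly random shift-and-phase operator, which is known
to the sender.

Observer I first sends his part to II. She now holds $\Omega\xi$, where
$\xi$ is the input state and the unitary $\Omega$ is determined by the
two observers' records. They then repeat the following round, which uses
one forward and one return teleportation channel for each conceivable
record $h$ of II. She sends the system through the forward channel
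labelled by her actual record. For every $h$, he applies
$U\Omega_h^\dagger$ to the output of channel $h$ and sends it back through
return channel $h$. Here $\Omega_h$ is the value that $\Omega$ would have
if her record were $h$. She now holds
\[
\sigma'\,U\Omega^\dagger\sigma\,\Omega\,\xi
\]
in a known register, where $\sigma$ and $\sigma'$ come from the two
teleportations. With probability $D^{-2}$, whatever the input and the
earlier records, she has $\sigma=1$. In that case she measures the
register in the standard basis and stops. Otherwise she goes on with the
new value of $\Omega$. He carries out a fixed number of rounds in any
case. Operations of different observers commute, so no communication is
involved.

The operator $\sigma'$ permutes the standard basis up to phases. Hence a
pair of final records in which II has stopped is possible for at most one
of the two inputs. With enough rounds, she fails to stop with probability
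at most $\epsilon$. On input $M$, therefore, the pairs of records which
are possible for $Y$ have total probability at most $\epsilon$.
Furthermore, each observer only applies unitaries and measures registers
which are not used again. The Kraus operator $J$ of a complete record,
mapping to the unmeasured registers, thus satisfies $JJ^\dagger=1$, and
its effect $J^\dagger J$ is a projector. The terms of $\Delta$ are then
mutually orthogonal, and Eq.\ (\ref{Delta}) follows from
Eq.\ (\ref{born}).

{\em Step 2: the unprimed measurements.} Let $W_1$ be the range of
$C_1^{1/2}X$ and $W_2$ the range of $C_2^{1/2}X^\dagger$. We factorise
$T=SYR$, with
\begin{align*}
R&=C_1^{1/2}X:V_2\to W_1, &
Y&=C_2^{1/2}X^\dagger C_1^{1/2}:W_1\to W_2,\\
S&=XC_2^{1/2}:W_2\to V_1 .
\end{align*}
The map $R$ is onto and $S$ is one-to-one, so we can fix $R^-$ and $S^-$
with $RR^-=1$ and $S^-S=1$. The matrix $M=S^\dagger N_0R^\dagger$
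satisfies $\langle Y,M\rangle=\langle T,N_0\rangle=0$, and Step 1 applies.
Writing $\hat Z=Z\otimes1_{\K}$, we put
\begin{equation}
A_a=\hat C_1^{1/2}\,\Pi_a\,\hat C_1^{1/2},\qquad
B_b=\hat C_2^{1/2}\,\Pi'_b\,\hat C_2^{1/2}.
\end{equation}
To satisfy Eq.\ (\ref{abs}) we add to each family the effect obtained in
the same way from the projector onto $(W_i\otimes\K)^\perp$. These two
outcomes never occur. For the others,
$P(a,b)=\|\Pi'_b\hat Y\Pi_a\|^2/n$. Now define
\begin{equation}
N=\hat N_0-(\hat S^-)^\dagger\,\Delta\,(\hat R^-)^\dagger .
\end{equation}
Then $\hat S^\dagger N\hat R^\dagger=\hat M-\Delta$. Because the
measurements in Eq.\ (\ref{Delta}) are projective,
$\Pi'_b(\hat M-\Delta)\Pi_a=0$ whenever $P(a,b)>0$. For all such pairs,
consequently,
\[
B_b\hat X^\dagger N\hat X^\dagger A_a
=\hat C_2^{1/2}\,\Pi'_b(\hat M-\Delta)\Pi_a\,\hat C_1^{1/2}=0 .
\]
Moreover $\|N-\hat N_0\|\le\kappa\sqrt{\epsilon n}$, where $\kappa$
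depends only on $X$, $C_1$ and $C_2$.

From now on we write $X$ for the enlarged state $\hat X/\sqrt n$, and we
normalise $N$. We have found unprimed measurements and a unit vector $N$
such that
\begin{equation}
B_bX^\dagger NX^\dagger A_a=0\quad\mbox{whenever}\quad P(a,b)>0 ,
\label{W}
\end{equation}
and such that $|\langle N,X\rangle|^2\to\|N_0\|^2$ as $\epsilon\to0$.

{\em Step 3: the port measurement.} Let $\Hs$ be a space of any dimension
$D$, and let $\K$ now denote the tensor product of $m$ copies of $\Hs$,
called ports. Let $\Phi_j$ project $\Hs$ and port $j$ onto
$D^{-1/2}\sum_k|k\rangle|k\rangle$. For any $\delta>0$ and large enough
$m$, there is a measurement $Q_0,Q_1,\ldots,Q_m$ on $\Hs\otimes\K$ with
\begin{equation}
Q_j=\Phi_jQ_j\quad(j\ge1),\qquad
\frac{\tr_{\K}Q_0}{\dim\K}\le\delta\cdot1 .  \label{PBT}
\end{equation}
This is probabilistic port-based teleportation \cite{IH,SSMH}. We include
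a short proof.

Let $e^{(i)}_{kl}=|k\rangle\langle l|-\delta_{kl}/D$ act on port $i$, and
put $J_{kl}=\sum_ie^{(i)}_{kl}$ and $J^j_{kl}=J_{kl}-e^{(j)}_{kl}$. Then
\[
\Sigma\equiv\sum_j\Phi_j=\frac m{D^2}
+\frac1D\sum_{kl}|k\rangle\langle l|\otimes J_{kl}.
\]
The operator $\Xi_j=\sum_{kl}(J^j_{kl})^\dagger J^j_{kl}$ is a constant
plus a sum of swaps of ports other than $j$. It therefore commutes with
$\Phi_j$, with every $J^j_{kl}$ and $J_{kl}$, and with $\Sigma$. Its
normalised trace is $(m-1)(D-1/D)\le mD$. Let $\Theta_j$ be its spectral
projector for the interval $[0,\theta^2]$. By Markov's inequality,
$\Theta_j$ has normalised trace at least $1-mD/\theta^2$.

On the range of $\Theta_j$ each $J_{kl}$ has operator norm at most
$\theta+1$, so that there $\Sigma\le s\equiv m/D^2+\theta+1$. This range
is invariant under $\Sigma$, and hence $\Theta_j\le\Gamma$, where $\Gamma$
is the spectral projector of $\Sigma$ for $[0,s]$. It follows that
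\[
\sum_j\Phi_j\Theta_j=\Gamma\Bigl(\sum_j\Phi_j\Theta_j\Bigr)\Gamma
\le\Gamma\Sigma\Gamma\le s .
\]
We can thus take $Q_j=\Phi_j\Theta_j/s$ and $Q_0=1-\sum_{j\ge1}Q_j$. The
normalised partial trace of $1-Q_0$ is at least
$(1-mD/\theta^2)\,m/(D^2s)$ times the identity. This factor tends to one
if $\theta=m^{2/3}$ and $m\to\infty$, which proves Eq.\ (\ref{PBT}).

{\em Step 4: adding a measurement to the end of a chain.} Consider spaces
$\Hs_0,\ldots,\Hs_\ell$ and maps $Z_i:\Hs_i\to\Hs_{i-1}$. At each position
$i<\ell$ let a finite family of effects $E_o$ on $\Hs_i$ be given. We call
an outcome $o$ at position $i-1$ and an outcome $o'$ at position $i$
{\em adjacent\/} if $E_oZ_iE_{o'}\ne0$. Two outcomes are {\em linked\/} if
they are joined by a path of adjacent outcomes, one at each intermediate
position. Suppose that $F:\Hs_\ell\to\Hs_0$ satisfies
\begin{equation}
E_o\,FZ_\ell^\dagger\,E_{o'}=0\quad
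\mbox{for all linked $o$, $o'$ at positions $0$, $\ell-1$.}
\label{hyp}
\end{equation}
We enlarge every space by the ports $\K$ of Step 3, with $\Hs=\Hs_\ell$,
replace $Z_i$ by $Z_i\otimes1$, and put the measurement $\{Q_j\}$ at
position $\ell$. We claim that each $E_o\otimes1$ can be split into
effects $E_{o,z}$ so that, at position $0$,
\begin{equation}
E_{o,z}\,(F\otimes1)\,Q_j=0\quad
\mbox{whenever $(o,z)$ is linked to $j\ge1$.}  \label{concl}
\end{equation}

For $o'$ at position $\ell-1$, let $\Lambda_{o'}$ project $\Hs_\ell$ onto
the range of $Z_\ell^\dagger E_{o'}$. For $o$ at an earlier position, let
$\Lambda_o$ project onto the span of these ranges over all $o'$ linked to
$o$. Thus $\Lambda_o\ge\Lambda_{\tilde o}$ if $o$ is adjacent to an
outcome $\tilde o$ at the next position. After obtaining $o$, the observer
tests the transposed projector $\Lambda_o^{\mathrm{t}}$ on every port.
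That is, for $z\in\{0,1\}^m$,
\begin{equation}
E_{o,z}=E_o\otimes G_o^{z_1}\otimes\cdots\otimes G_o^{z_m},\qquad
G_o^1=\Lambda_o^{\mathrm{t}},\quad G_o^0=1-\Lambda_o^{\mathrm{t}} .
\end{equation}
We shall use the fact that an operator on port $j$, applied to $\Phi_j$,
acts as its transpose on $\Hs_\ell$.

First we show that every $(o,z)$ linked to $j\ge1$ has $z_j=1$. At
position $\ell-1$ this holds because, for $z_j=0$, the product
$E_{o,z}(Z_\ell\otimes1)\Phi_j$ contains the factor
$E_oZ_\ell(1-\Lambda_o)=0$. At an earlier position, let $(o,z)$ be
adjacent to an outcome $(\tilde o,\tilde z)$ at the next position with
$\tilde z_j=1$. Then $o$ is adjacent to $\tilde o$, and
$G_o^{z_j}G_{\tilde o}^1\ne0$. Since $\Lambda_o\ge\Lambda_{\tilde o}$,
this forces $z_j=1$, and the assertion follows by induction. Finally, for
$o$ at position $0$ and $z_j=1$, the product $E_{o,z}(F\otimes1)\Phi_j$
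contains the factor $E_oF\Lambda_o$, which vanishes by Eq.\ (\ref{hyp}).
This proves Eq.\ (\ref{concl}).

{\em Step 5: the primed measurements.} We apply Step 4 twice, keeping the
names $X$, $N$, $A_a$ and $B_b$ for the enlarged states and the split
effects. The first chain has $\{B_b\}$ at position 0 and $\{A_a\}$ at
position 1, with $Z_1=X^\dagger$, $Z_2=X$ and $F=X^\dagger N$. Condition
(\ref{hyp}) is precisely Eq.\ (\ref{W}). We obtain a measurement
$\{Q_j\}$ on particle 2 with
\begin{equation}
B_bX^\dagger NQ_j=0\quad\mbox{whenever $b$ is linked to $j\ge1$.}
\label{first}
\end{equation}
The second chain runs in the opposite direction. It has $\{Q_j\}_{j\ge1}$,
$\{A_a\}$ and $\{B_b\}$ at positions 0, 1 and 2, with $Z_1=X^\dagger$,
$Z_2=X$, $Z_3=X^\dagger$ and $F=N^\dagger$. Condition (\ref{hyp}) is now
the adjoint of Eq.\ (\ref{first}). We obtain a port measurement on
particle 1, which we take as $\{A'_k\}$. For the primed measurement of
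particle 2 we take the split effects $B'_{j,z}=Q_{j,z}$, $j\ge1$, together
with $Q_0\otimes1$. The unprimed effects still satisfy Eq.\ (\ref{abs}).

In this last chain, $(j,z)$ is linked to $k$ exactly when a pair $(a,b)$
as in Eq.\ (\ref{path}) exists. So Eq.\ (\ref{concl}) says that an event
with $j,k\ge1$ which is not a Hardy event of $X$ has probability zero in
the state $N$. By Eq.\ (\ref{PBT}), the outcomes $j=0$ and $k=0$ each
have probability at most $\delta$ in that state. Let $H$ be the sum of
the joint effects of all Hardy events, so that $0\le H\le1$ and
$p=\langle X,HX\rangle$. We have shown that
$\langle N,(1-H)N\rangle\le2\delta$. Since $(1-\sqrt x)^2\le1-x$ on
$[0,1]$, it follows that $\|N-H^{1/2}N\|\le\sqrt{2\delta}$, and hence
\begin{equation}
\sqrt p=\|H^{1/2}X\|\ge|\langle H^{1/2}N,X\rangle|
\ge|\langle N,X\rangle|-\sqrt{2\delta}.
\end{equation}
Letting $\delta\to0$ and then $\epsilon\to0$ gives $p^{*}\ge\|N_0\|^2$.
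Together with Eq.\ (\ref{upper}), this completes the proof of
Eq.\ (\ref{main}).

\section{Bell inequalities for the whole ensemble}

Let $X=1/\sqrt d$ be maximally entangled, and let $\tau=d^{-1}\tr$. Then
$c=\tau(C_1C_2)$ and $T=d^{-3/2}C_2C_1$. Since $C_i^2\le C_i$, we have
$\tau(C_1^2C_2^2)\le\tau(C_1C_2^2)\le c$, and Eq.\ (\ref{main}) gives
\begin{equation}
p^{*}=1-\frac{c^2}{\tau(C_1^2C_2^2)}\le1-c .  \label{ME}
\end{equation}
This is statement (b). No choice of dimension, measurements or absorbers,
on one side or on both, makes a maximally entangled state violate
inequality (\ref{CH}). For the absorber of Ref.\ \cite{Cereceda}, which
multiplies the amplitude of one path of photon 2 by $u$, we have $C_1=1$
and $C_2=\mathrm{diag}(1,u^2)$, and the optimum is
$p^{*}=(1-u^2)^2/[2(1+u^4)]$.

Inequality (\ref{CH}) is, however, only one of the consequences of local
realism. Let us examine the experiment of Section 3 of Ref.\
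\cite{Cereceda}, with the choice $u'=1$ made there (no absorption at the
primed setting). Photon $i$ meets a beam splitter with amplitudes
$r_i,t_i>0$ and reaches detector $L_i$ or $U_i$. With the phases used in
that experiment,
\begin{align}
P(L_1,L_2)&=\tfrac12(ur_1t_2-t_1r_2)^2, &
P(L_1,\mathrm{abs})&=\tfrac12(1-u^2)r_1^2, \nonumber\\
P(U_1,U_2)&=\tfrac12(ut_1r_2-r_1t_2)^2, &
P(U_1,\mathrm{abs})&=\tfrac12(1-u^2)t_1^2 ,
\end{align}
and likewise with primed parameters. The three Hardy zeros amount to
\[
ur_1t_2=t_1r_2,\qquad t_1r'_2=r_1t'_2,\qquad ut'_1r_2=r'_1t_2 .
\]
They imply $r'_2=r_1$ and $r'_1t_1=u^2w$, where $w=t'_1r_1$. The Hardy
event $(U_1,U_2)$ at the primed settings then has probability
$p=\frac12w^2(1-u^2)^2$.

We now give a value $\pm1$ to {\em every\/} outcome. Let $A=+1$ for $U_1$
and $-1$ for $L_1$. Let $A'$ and $B'$ be $+1$ for the $L$-detector and
$-1$ for the $U$-detector. Finally, let $B=-1$ if photon 2 is absorbed and
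$B=+1$ if it is not. The variables $A$, $A'$ and $B'$ have mean zero. Thus
the second Hardy zero gives $\langle AB'\rangle=1$, and the definition of
$p$ gives $\langle A'B'\rangle=4p-1$. The other two correlations add up to
\begin{align*}
\langle AB\rangle+\langle A'B\rangle
&=(1-u^2)\bigl(r_1^2-t_1^2+t_1^{\prime2}-r_1^{\prime2}\bigr)\\
&=2(1-u^2)\bigl(r_1^2t_1^{\prime2}-r_1^{\prime2}t_1^2\bigr)=4(1+u^2)\,p .
\end{align*}
Consequently the CHSH combination \cite{CHSH}, which is at most 2 in any
local model, takes the value
\begin{equation}
\langle AB\rangle+\langle A'B\rangle+\langle AB'\rangle
-\langle A'B'\rangle=2+4u^2p .  \label{CHSH}
\end{equation}
So for every $0<u<1$ the experiment rules out local realism with no event
discarded, contrary to the conclusion of Ref.\ \cite{Cereceda}. This is
statement (c). Since $(1+u^2)w=t'_1r_1+r'_1t_1\le1$, with equality for
$t'_1=r_1$, the largest value of (\ref{CHSH}) at given $u$ is
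$2+2u^2(1-u^2)^2/(1+u^2)^2$. It reaches $5\sqrt5-9\approx2.18$ at
$u^2=\sqrt5-2$.

\section{Partially entangled states and preselection}

We draw three consequences from Eq.\ (\ref{pure}). The first concerns a
two-qubit state of concurrence $\gamma$, for which
$\tr\rho^2=1-\gamma^2/2$ and $\tr\rho^3=1-3\gamma^2/4$. Without auxiliary
pairs the optimum is Hardy's value
$p_{\mathrm{H}}=\gamma^2(1-\gamma)/(2-\gamma)^2$
\cite{Hardy,CMTL}.\footnote{More outcomes do not help here. Splitting
effects and merging proportional ones cannot lower $p$, so we may assume
that the effects of each measurement have rank one and distinct
directions. As $X$ is invertible, an outcome then excludes at most one
outcome of a measurement on the other side. For a Hardy event, the sets
$\{a:P(a,b')>0\}$ and $\{b:P(a',b)>0\}$ exclude each other, so they are
singletons, and both unprimed measurements are orthonormal bases. Each
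zero of $P(a,b)$ gives at most one Hardy event. If there are two zeros,
the bases are Schmidt bases and $p=0$. What remains is Hardy's
configuration.} With them it is
\begin{equation}
p^{*}=\frac{\gamma^2(1-\gamma^2)}{4-3\gamma^2}
=\Bigl(1+\frac{\gamma^3}{4-3\gamma^2}\Bigr)\,p_{\mathrm{H}} .
\end{equation}
Thus maximally entangled pairs, which give no Hardy event by themselves,
strictly improve the proof for every partially entangled pure two-qubit
state. The maximum rises from $(5\sqrt5-11)/2$ to $1/9$, the value at
$\gamma^2=2/3$.

Secondly, we can say exactly how the proof fades out near maximal
entanglement. Suppose that the nonzero eigenvalues $\lambda_i$ of $\rho$
lie in $[u^2\mu,\mu]$. From
$\sum_i\lambda_i(\lambda_i-u^2\mu)(\mu-\lambda_i)\ge0$ we get
Kantorovich's inequality
\[
\tr\rho^3\le(1+u^2)\mu\tr\rho^2-u^2\mu^2
\le\frac{(1+u^2)^2}{4u^2}\,(\tr\rho^2)^2 ,
\]
and therefore
\begin{equation}
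p\le\Bigl(\frac{1-u^2}{1+u^2}\Bigr)^2 .  \label{ratio}
\end{equation}
Both steps are equalities if only the two extreme eigenvalues occur and
$\tr\rho^2=2u^2\mu/(1+u^2)$. This can be approached by a choice of their
multiplicities, and auxiliary pairs do not alter the ratios of the
eigenvalues. Hence (\ref{ratio}) is the exact supremum over all pure
states, of any dimension, whose smallest and largest nonzero Schmidt
amplitudes have ratio at least $u$.

Thirdly, suppose that a maximally entangled state passes through local
filters $K_1$ and $K_2$, and that the passage is registered {\em before\/}
the settings are chosen. Such preselection is legitimate in a test of
local realism \cite{PG}. Put
$C=K_1K_2^{\mathrm{t}}(K_1K_2^{\mathrm{t}})^\dagger$, so that
$0\le C\le1$. A fraction $\tau(C)$ of the pairs passes, in a state with
$\rho\propto C$. By Eq.\ (\ref{pure}), the optimal probability of a Hardy
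event per {\em emitted\/} pair is
\begin{equation}
\tau(C)-\frac{\tau(C^2)^2}{\tau(C^3)}
=\min_\nu\tau\bigl(C(1-\nu C)^2\bigr)
\le\max_{0\le x\le1}x\bigl(1-\tfrac43x\bigr)^2=\frac19 .
\end{equation}
Equality holds when $C$ has one eigenvalue $1$ and eight eigenvalues
$1/4$, since then $\tau(C)=1/3$, $\tau(C^2)=1/6$ and $\tau(C^3)=1/8$. So
$1/9$ is the exact supremum of the yield of two-setting Hardy events
obtainable by filtering a maximally entangled state of any dimension.

\section{Hardy-type proofs for the maximally entangled state without any
selection}

We turn to statement (d). For $X=1/\sqrt d$, two effects $E$ and $F$ on
opposite sides can occur together exactly when $EF\ne0$. We call any two
effects with nonzero product compatible. Section 2 shows that each
particle needs three settings. For the other two necessary conditions, we
extend a given compatible pair $E,F$ to a pairwise compatible choice of
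one effect from every setting.

Suppose first that $d=2$. We adapt the hemisphere argument of Ref.\
\cite{BMT}. The ranges of $E$ and $F$ contain nonorthogonal vectors, whose
Bloch vectors lie in a common open hemisphere. Decompose all effects into
rank-one terms, and choose the hemisphere so that none of their Bloch
vectors lies on its boundary. The weighted Bloch vectors of a measurement
sum to zero, so each remaining setting has an effect whose range contains
a vector of the hemisphere. No two such vectors are orthogonal, and so
these effects give the extension.

Suppose next that at most one setting has more than two outcomes. If it
is not the setting of $E$ or $F$, it has an effect $G$ with $EGF\ne0$,
which is compatible with both. We then add the two-outcome settings
$\{G_0,G_1\}$ one at a time. If $G_0$ were incompatible with an effect
$E'$ already chosen, and $G_1$ with an effect $F'$ already chosen
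(possibly the same one), we would have $E'F'=E'(G_0+G_1)F'=0$, a
contradiction. So one of $G_0,G_1$ can always be added.

For sufficiency, note that extra settings and outcomes can be left
trivial. Listing the numbers of outcomes on each side, we therefore need
only the cases $(2,2,2\,|\,2,3,3)$ and $(2,2,3\,|\,2,2,3)$, up to an
exchange of the particles. Both come from the eight-vector configuration
of Kochen and Specker \cite{KS}, as used by Clifton \cite{Clifton}. Take
the rays $x=(1,1,1)$ and $y=(1,1,-1)$, and the two orthogonal bases
\begin{align*}
g_0&=(1,0,0), & g_1&=(0,1,-1), & g_2&=(0,1,1),\\
h_0&=(0,1,0), & h_1&=(1,0,-1), & h_2&=(1,0,1).
\end{align*}
For $d>3$, add the projector onto the remaining dimensions to those of
$g_1$ and $h_1$. Let particle 1 pass a yes-no test of $x$, and particle 2
a yes-no test of $y$. This event has probability $1/(9d)$. It excludes
$g_1$ and $h_1$ for particle 2, and $g_2$ and $h_2$ for particle 1.

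In the first case, particle 1 has the tests $x$, $y$ and $g_0$, while
particle 2 has the test $y$ and the bases $g$ and $h$. Perfect correlation
makes particle 1 pass the test $y$, which excludes $g_2$ and $h_2$ for
particle 2. That particle must therefore give $g_0$ and $h_0$. The former
requires particle 1 to pass the test $g_0$, and the latter requires it to
fail.

In the second case, particle 1 has the tests $x$ and $g_2$ and the basis
$h$, while particle 2 has the tests $y$ and $h_1$ and the basis $g$.
Particle 2 fails the test $h_1$, so particle 1 cannot give $h_1$ and must
give $h_0$. Particle 1 fails the test $g_2$, so particle 2 cannot give
$g_2$ and must give $g_0$. But $h_0$ and $g_0$ are orthogonal. In both
cases $(x,y)$ is thus a Hardy event, and statement (d) is proved.

\section{Conclusions and final remarks}

The failure of Hardy's proof at maximal entanglement is the limiting case
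of an exact formula. Every two-setting Hardy event of a state $X$ is
impossible in the state $XC_2X^\dagger C_1X$, and, once auxiliary
maximally entangled pairs are allowed, this is the only restriction on
the supremum of the Hardy probability. For a maximally entangled state
the formula shows that postselection always discards at least as much
probability as it turns into Hardy events. This confirms Cereceda's
objection to such proofs in every dimension. The experiments themselves
may still be valid Bell tests, as Eq.\ (\ref{CHSH}) shows, if absorption
is treated as an outcome.

Our result is a supremum, and we do not claim that it is attained. The
construction of Section 3 needs an auxiliary dimension that grows very
rapidly as the bound is approached, so it is not a practical proposal. We
leave open how few auxiliary pairs suffice, what the optimum is for a
general state with none at all, and whether a similar formula holds for
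mixed states.

\begin{thebibliography}{99}
\bibitem{Hardy} L. Hardy, Phys. Rev. Lett. 71 (1993) 1665.
\bibitem{Wu} X. Wu, R. Xie, X. Huang and Y. Hsia, Phys. Rev. A 53 (1996)
R1927.
\bibitem{Cabello} A. Cabello, Phys. Rev. A 61 (2000) 022119;
quant-ph/9911023.
\bibitem{Cereceda} J.L. Cereceda, Phys. Lett. A 263 (1999) 232;
quant-ph/0001030.
\bibitem{Rabelo} R. Rabelo, Y.Z. Law and V. Scarani, Phys. Rev. Lett. 109
(2012) 180401.
\bibitem{SG} K.P. Seshadreesan and S. Ghosh, arXiv:0903.3020.
\bibitem{Boundary} K.-S. Chen, G.N.M. Tabia, C. Jebarathinam, S. Mal,
J.-Y. Wu and Y.-C. Liang, Quantum 7 (2023) 1054; arXiv:2207.13850.
\bibitem{Chen} J.-L. Chen, A. Cabello, Z.-P. Xu, H.-Y. Su, C. Wu and
L.C. Kwek, Phys. Rev. A 88 (2013) 062116.
\bibitem{CMTL} K.-S. Chen, S. Mal, G.N.M. Tabia and Y.-C. Liang,
arXiv:2311.02045.
\bibitem{Mansfield} S. Mansfield, Phys. Rev. A 95 (2017) 022122;
arXiv:1608.07299.
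\bibitem{MF} S. Mansfield and T. Fritz, Found. Phys. 42 (2012) 709.
\bibitem{Ramanathan} R. Ramanathan et al., arXiv:1810.11648;
R. Ramanathan, Y. Liu and P.~Horodecki, arXiv:2106.15954.
\bibitem{Renner} M.J. Renner, E.P. Lobo, A. Konderak, R. Augusiak and
A. Ac\'{\i}n, arXiv:2604.26605.
\bibitem{Vaidman} L. Vaidman, Phys. Rev. Lett. 90 (2003) 010402.
\bibitem{IH} S. Ishizaka and T. Hiroshima, Phys. Rev. Lett. 101 (2008)
240501; Phys. Rev. A 79 (2009) 042306. For earlier uses of this protocol
to remove communication, see S. Beigi and R. K\"onig, New J. Phys. 13
(2011) 093036, and H. Buhrman et al., Proc. Natl. Acad. Sci. USA 113
(2016) 3191.
\bibitem{Fine} A. Fine, Phys. Rev. Lett. 48 (1982) 291.
\bibitem{SSMH} M. Studzi\'nski, S. Strelchuk, M. Mozrzymas and
M. Horodecki, Sci. Rep. 7 (2017) 10871.
\bibitem{CHSH} J.F. Clauser, M.A. Horne, A. Shimony and R.A. Holt,
Phys. Rev. Lett. 23 (1969) 880.
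\bibitem{PG} S. Popescu, Phys. Rev. Lett. 74 (1995) 2619; N. Gisin,
Phys. Lett. A 210 (1996) 151.
\bibitem{BMT} G. Brassard, A.A. M\'ethot and A. Tapp, Quantum Inf.
Comput. 5 (2005) 275.
\bibitem{KS} S. Kochen and E.P. Specker, J. Math. Mech. 17 (1967) 59.
\bibitem{Clifton} R. Clifton, Am. J. Phys. 61 (1993) 443.
\end{thebibliography}
\end{document}
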